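\documentclass[prd,nofootinbib,preprint,floatfix]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Mass Varying Neutrinos in the Sun: Electron and Sterile Sources}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, in the two standard ways of coupling an acceleron to neutrinos, the active neutrino density is not its main source in the Sun. If the acceleron multiplies the neutrino mass operator, an electroweak loop makes the electrons a source about $2\times10^5$ times stronger. Barring a tuned cancellation, the realization studied by Cirelli, Gonzalez-Garcia and Pe\~na-Garay is then excluded for every absolute mass and both orderings. If it acts through a light sterile neutrino the loop cancels, but the Sun emits the sterile state. This reverses the sign of the density effect and enhances it by the ratio of the sterile and active masses. For the first case we prove an inequality between the neutrino masses in the Sun and on Earth which holds for a general potential, for any range, and to all orders in the source. For a scalar of mass $M$ and several patterns of couplings $g$, solar and reactor data then give upper limits on $g/M$ between $5\times10^2$ and $1.2\times10^4$~eV$^{-1}$ at short range, and on $g$ between $1.4\times10^{-12}$ and $3.4\times10^{-11}$ at long range.
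\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

In the mass varying neutrino (MaVaN) scenario of Ref.~\cite{FNW}, neutrino masses depend on a scalar field, the acceleron, which responds to the neutrino density. Cirelli, Gonzalez-Garcia and Pe\~na-Garay (CGP)~\cite{CGP} computed this density in the Sun and showed that it ties the solar mass splitting to the absolute mass scale. For a logarithmic potential, a force of zero range and a fixed relic density, they obtained a lower bound on $x_{\rm deg}=\Delta m^2_{21}/m_1^2$ which disfavours the inverted ordering. Hierarchical spectra remained allowed.

It was later found that a non-relativistic relic background is unstable in such models~\cite{AZK}. Recent work considers a scalar with a mass $M$ and a Yukawa coupling $g$ to neutrinos, which can relax the cosmological mass bound~\cite{ES} or bind the relics into clusters~\cite{SX,KLR}. In that literature couplings up to $g\sim10^{-7}$ are admitted~\cite{FLN}, and oscillation data are estimated to matter only for $g/M\gtrsim10^5$--$10^6$~eV$^{-1}$~\cite{ES}. Solar data also constrain scalars which couple to ordinary matter~\cite{GHMZ,GP,BCD,DGM}. Those analyses leave the matter coupling free, so they do not bound $g$ by itself.

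The closest precedent for our work is the observation of Kaplan, Nelson and Weiner~\cite{KNW} that electroweak loops couple the acceleron to electrons at order $G_Fm_\nu^2$. They estimated that in rock this competes with the relic background, and noted that it cancels when the acceleron acts only through a light sterile neutrino. CGP dropped the loop on these grounds. Xu~\cite{Xu} computed the analogous coupling for a scalar attached to right-handed neutrinos and compared it with fifth force searches.

Here we work out both alternatives. Without the cancellation, the solar electrons give a bound on $g$ alone. For $g/M$ it lies one to three orders of magnitude below the estimate of Ref.~\cite{ES}, and it requires only an upper limit on the curvature of the potential. The CGP realization is then excluded for all values of $x_{\rm deg}$. With the cancellation, the sterile state responsible for it is produced in the Sun and dominates the source. For a sterile mass of 1~eV, and the same data, this tightens the bound on $x_{\rm deg}$ by a factor of about ten.

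In Sec.~\ref{sec:mass} we derive the two sources. In Sec.~\ref{sec:osc} we prove the inequality between solar and terrestrial masses and give the survival probability. Section~\ref{sec:analysis} contains the constraints and a discussion of their model dependence. The analysis is analytic and does not involve a global fit.

\section{Sources of Mass Variation in the Sun}
\label{sec:mass}

As in Ref.~\cite{CGP}, we let the acceleron $\phi$ change the masses $m_i$ but not the mixing among the three active states. We define
\begin{equation}
w_i=|U_{ei}|^2=(0.676,\;0.302,\;0.022),\qquad
m_\beta^2=\sum_i w_im_i^2,\qquad
J(\phi)=\frac12\frac{dm_\beta^2}{d\phi}\,.
\end{equation}
A medium which adds $\frac12m_\beta^2\,S({\bf x})$ to the energy density leads to the static field equation
\begin{equation}
\nabla^2\phi=U'(\phi)+J(\phi)\,S({\bf x})\,,
\label{eq:field}
\end{equation}
where $U$ is the sum of the full vacuum potential $V_0$ and the contribution of the relic neutrinos.

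The active solar neutrinos are such a medium, with
\begin{equation}
S_\nu=\int\frac{d^3k}{(2\pi)^3}\frac{f_{\rm Sun}(k)}{k}\equiv n\,A_\nu\,,\qquad n=112~{\rm cm}^{-3}.
\end{equation}
CGP find a central density of $2.2\times10^7$~cm$^{-3}$, mostly of $pp$ neutrinos with $\langle1/E\rangle=4.5$~MeV$^{-1}$, so $A_\nu$ is somewhat below 1~eV$^{-1}$. We adopt $A_\nu=0.6$~eV$^{-1}$ as representative of the region where $^7$Be and $^8$B neutrinos are produced.

By the CGP realization we mean the following. Each state has its own acceleron, gradients are dropped, and $U=n\,(m_i-m_{0i}\ln m_i)$, where $m_{0i}$ is the mass far from any source. Equation~(\ref{eq:field}) then reads
\begin{equation}
m_{0i}=m_i+w_iA\,m_i^2\,,\qquad A=S/n\,.
\label{eq:log}
\end{equation}
Which source should be used depends on how the acceleron reaches the neutrinos. We consider two cases.

\noindent(i) A {\it field dependent mass operator}. Suppose that $\phi$ enters through the Dirac Yukawa couplings or through the Weinberg operator, and has no other coupling to Standard Model fields at a scale $\Lambda$ above $M_W$. For both Dirac and Majorana neutrinos the charged Goldstone boson couples as
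\begin{equation}
{\cal L}\supset\frac{\sqrt2}{v}\,G^+\sum_iU_{ei}^*\,\bar\nu_i\,(m_iP_L-m_eP_R)\,e+{\rm h.c.},\qquad v=246~{\rm GeV}.
\end{equation}
In the Feynman gauge, the logarithmically divergent part of the electron self-energy of order $m_i^2$ is
\begin{equation}
\Sigma(p)=-\frac{m_\beta^2}{16\pi^2v^2}\left(\gamma\!\cdot\!p\,P_L-2m_e\right)\ln\frac{\Lambda^2}{M_W^2}\,.
\end{equation}
The first term has two neutrino Yukawa vertices. The second has one vertex of each kind and a neutrino mass insertion. The $m_i^2$ dependence of the $W$ loop is finite, and the neutrino tadpole is of order $m_i^4$. On shell $\gamma\!\cdot\!p\,P_L\to m_e/2$, so that
\begin{equation}
\delta m_e=\frac{3\,m_e\,m_\beta^2}{16\pi^2v^2}\,L\,,\qquad L=\ln\frac{\Lambda}{M_W}+{\cal O}(1)\,.
\label{eq:dme}
\end{equation}
This logarithm is known. It is the term $-\frac32Y_\nu Y_\nu^\dagger Y_e$ in the running of the charged lepton Yukawa matrix, and the corresponding operator mixing for Majorana neutrinos was studied in Refs.~\cite{BGJ,DGL}. We take the first equality in Eq.~(\ref{eq:dme}) as the definition of $L$ and allow either sign. The logarithm is 2.5 for $\Lambda=1$~TeV, so $|L|\ll1$ requires a cancellation.

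The energy density $n_e\,\delta m_e$ has exactly the flavour structure of the neutrino term. Writing $\hat n$ for the electron density in units of $N_A$~cm$^{-3}$, we get
\begin{equation}
S_e=\frac{3m_en_e}{8\pi^2v^2}\,L=1.48\times10^{-9}\,\hat n\,L~{\rm eV}^2,\qquad
A_e=1.72\times10^3\,\hat n\,L~{\rm eV}^{-1}.
\label{eq:Se}
\end{equation}
For $\hat n=80$, typical of the core, $A_e/A_\nu=2.3\times10^5L$. In this case we therefore neglect $S_\nu$.

\noindent(ii) A {\it light seesaw}. In the construction of Refs.~\cite{FNW,KNW} each active state has a constant Dirac mass $m_D$ with a sterile state, whose Majorana mass depends on $\phi$. The two physical masses $m<m_s$ and their mixing angle obey
\begin{equation}
m\,m_s=m_D^2\,,\qquad\sin^2\vartheta=\frac{m}{m+m_s}\,.
\end{equation}
For $m_s\ll M_W$ both states run in the loop. It then involves $m^2\cos^2\vartheta+m_s^2\sin^2\vartheta=m_D^2$, which does not depend on $\phi$. This is the cancellation of Ref.~\cite{KNW}.

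However, for $m_s\ll0.1$~MeV the $pp$ reaction also produces both states, with probabilities $\cos^2\vartheta$ and $\sin^2\vartheta$. Their interference oscillates over a length $4\pi E/m_s^2$, about a metre for $m_s=1$~eV, and averages out over the production region. The force on the acceleron is the derivative of the energy at fixed occupation numbers, so the probabilities must not be differentiated. Using $dm_s=-(m_s/m)\,dm$, the term $JS$ in Eq.~(\ref{eq:field}) is replaced, for each $i$, by
\begin{equation}
w_iS_\nu\left(\cos^2\vartheta\;m\frac{dm}{d\phi}+\sin^2\vartheta\;m_s\frac{dm_s}{d\phi}\right)
=-w_iS_\nu\,\frac{m_s(m_s-m)}{m_s+m}\,\frac{dm}{d\phi}\,.
\label{eq:sterile}
\end{equation}
For $m_s\gg m$ this is $-m_s/m$ times the term kept by CGP. For their potential the minimum condition becomes $1-m_{0i}/m_i-w_iA_\nu m_D^2/m_i=0$, with solution
\begin{equation}
m_i=m_{0i}\,(1+\xi_i)\,,\qquad\xi_i=w_iA_\nu\,m_{s0}\,,
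\label{eq:seesaw}
\end{equation}
where $m_{s0}$ is the sterile mass far from the Sun. Corrections are of relative order $m/m_s$. Thus in the light seesaw the active neutrinos are heavier in the Sun than in vacuum.

\section{Oscillations for a General Potential and Range}
\label{sec:osc}

In case (i) the Earth also sources the acceleron, so reactors do not measure vacuum masses. We need a direct comparison of the solar core with the terrestrial crust, valid when the shifts are large and the potential is not known.

We take masses linear in the field, $dm_i/d\phi=g_i$. Then $J$ is linear too, with slope
\begin{equation}
\bar g^2=\sum_iw_i\,g_i^2\,.
\end{equation}
For a single state and zero range, linearity is no restriction, since the mass can be used as the field. We assume the following.

\noindent(a) The Sun and the Earth are isolated spherical bodies whose densities do not increase outwards. They lie in a common medium in which $\phi=\phi_\infty$ and $U'(\phi_\infty)=0$.\footnote{Even for an infinite range, the potential of the Sun at 1~AU is only $10^{-3}$ of its central value.}

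\noindent(b) The field in each body is the bounded solution of Eq.~(\ref{eq:field}) which is least displaced from $\phi_\infty$ in the direction of the force.

\noindent(c) On the interval of $\phi$ covered by the solar solution,
\begin{equation}
U''\le M^2\,,\qquad J\ge0\,.
\end{equation}
The potential need not be convex.

The relic neutrinos hardly affect $M$. If they have collapsed into distant clusters, or have a fixed density as in Ref.~\cite{CGP}, then $U''=V_0''$. Suppose instead that they stream in from infinity with an isotropic distribution $f$ equal to $\epsilon$ times the Fermi--Dirac one at $T=1.7\times10^{-4}$~eV. Since $f$ is a function of the conserved energy, each state adds $g_im_i\int dE\,pf/\pi^2$ to $U'$, with $p=\sqrt{E^2-m_i^2}$. Its contribution to $U''$ is
\begin{equation}
\frac{g_i^2}{\pi^2}\int dE\left(p-\frac{m_i^2}{p}\right)f\;\le\;\frac{g_i^2}{\pi^2}\int dE\,Ef\;\le\;\epsilon\,g_i^2\,\frac{T^2}{12}\,.
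\end{equation}
At $\phi_\infty$, for $m_{0i}\gg T$, the left side equals $-\epsilon g_i^2m_{0i}T\ln2/\pi^2$. Stability of the medium requires $U''(\phi_\infty)\ge0$. The relics therefore raise $U''$ by at most $1.2\,(T/m_0)\,V_0''(\phi_\infty)$, where $m_0$ is the lightest coupled mass. For $m_0\ge8$~meV we may identify $M^2$ with the maximum of $V_0''$ to within 3\%.

We need only a few facts about the densities. In the Earth $\hat n\le6.2$~\cite{PREM}. With $r_c=0.1R_\odot$, the standard solar model~\cite{BS05} has $\hat n\ge57$ for $r\le1.1\,r_c$, $\hat n>6.2$ for $r\le3.1\,r_c$, and
\begin{equation}
r\,\hat n(r)\ge\frac{65}{2}\,(3r_c-r)\qquad{\rm for}\quad r_c\le r\le3r_c\,.
\label{eq:envelope}
\end{equation}
Accordingly we define $\rho=0.11>6.2/57$ and
\begin{equation}
X=\frac{\bar g^2S_c}{(M+k_c)^2}\,,\qquad S_c=9.6\times10^{-8}\,|L|~{\rm eV}^2,\qquad k_c=\frac1{r_c}=2.84\times10^{-15}~{\rm eV}.
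\end{equation}
Let $t$ be the ratio of $J$ at any point with $r\le r_c$ in the Sun to $J$ at any point of the Earth. We will show that
\begin{equation}
t\le\frac{1+\rho X}{1+X}\quad(L>0)\,,\qquad\qquad t\ge1+(1-\rho)X\quad(L<0)\,.
\label{eq:main}
\end{equation}

We first order the two solutions, using the standard monotone iteration~\cite{Sattinger}. Let $\sigma$ be the sign of $L$, $s=|S|$ and $u=\sigma(\phi_\infty-\phi)$. Equation~(\ref{eq:field}) is equivalent to
\begin{equation}
(-\nabla^2+C)\,u=N(u,s)\equiv Cu+\sigma U'(\phi_\infty-\sigma u)+J(\phi_\infty-\sigma u)\,s\,.
\end{equation}
For $C=M^2+\bar g^2\max s_\odot$, assumption (c) makes $N$ non-decreasing in both arguments, and $N(0,0)=0$. The Green function of $-\nabla^2+C$ is positive and radially decreasing. Iteration from $u=0$ thus gives an increasing sequence which stays below every bounded non-negative solution. Its limit is the solution specified in (b).

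Two properties pass from each iterate to the next, and so to the limit. First, a larger $s$ gives a larger $u$. Second, $u$ is radially non-increasing, because the convolution of two non-negative, radially non-increasing functions has the same property.

Now translate the terrestrial solution so that the centre of the Earth lies at a point ${\bf x}_0$ of the Sun. The radius of the Earth is below $0.1\,r_c$. For any $|{\bf x}_0|\le3r_c$ we therefore have $s_\oplus\le s_\odot$ everywhere, and
\begin{equation}
d\equiv\bar g^2(u_\odot-u_\oplus)=\sigma(J_\oplus-J_\odot)\ge0\,.
\label{eq:order}
\end{equation}
Subtracting the two field equations and using $U''\le M^2$ gives
\begin{equation}
(-\nabla^2+M^2)\,d\ge\bar g^2\,(J_\odot s_\odot-J_\oplus s_\oplus)\,.
\label{eq:diff}
\end{equation}
Since $u_\odot$ is monotonic, it is enough to prove Eq.~(\ref{eq:main}) at $r=r_c$. We choose $|{\bf x}_0|=r_c$, so that $s_\oplus\le\rho\,s_\odot$, and write $J_*=J_\oplus({\bf x}_0)$.

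We will also use the following identity for a decaying radial function $h$, which follows from two integrations by parts:
\begin{equation}
\int_{r_c}^\infty dr\,r\,e^{-M(r-r_c)}\,(-\nabla^2+M^2)h=(1+Mr_c)\,h(r_c)+r_c\,h'(r_c)\,.
\label{eq:identity}
\end{equation}
The integral of the source which appears in it is bounded by Eq.~(\ref{eq:envelope}):
\begin{eqnarray}
F&\equiv&\frac1{1+Mr_c}\int_{r_c}^{3r_c}dr\,r\,e^{-M(r-r_c)}s_\odot\nonumber\\
&\ge&\frac{S_c\,r_c^2}{1+Mr_c}\int_0^2dz\left(1-\frac z2\right)e^{-Mr_cz}\;\ge\;\frac{S_c}{(M+k_c)^2}\,.
\label{eq:F}
\end{eqnarray}
In the last step we replaced $\max(1-z/2,0)$ by $e^{-z}$ on $z\ge0$. The two functions have the same integral and cross once, the first being larger at small $z$. The replacement thus cannot increase the integral against a non-increasing weight. Hence $\bar g^2F\ge X$.

Consider $L>0$. Then $J_*$ is the minimum of $J_\oplus$. Substituting $J_\odot=J_\oplus-d$ in Eq.~(\ref{eq:diff}) we find
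\begin{equation}
H\,d\ge(1-\rho)\,J_*\,\bar g^2s_\odot\,,\qquad H=-\nabla^2+M^2+\bar g^2s_\odot\,.
\end{equation}
Let $\chi$ be the decaying solution of $H\chi=\bar g^2s_\odot$. As $d\ge0$ at infinity, the maximum principle gives $d\ge(1-\rho)J_*\chi$. The function $\chi$ solves $(-\nabla^2+M^2)\chi=\bar g^2s_\odot(1-\chi)$, so by the same iteration it lies in $[0,1]$ and is non-increasing. Equation~(\ref{eq:identity}) then gives $\chi(r_c)\ge\bar g^2F\,[1-\chi(r_c)]$, and so $\chi(r_c)\ge X/(1+X)$. Therefore
\begin{equation}
J_\odot({\bf x}_0)=J_*-d({\bf x}_0)\le J_*\,\frac{1+\rho X}{1+X}\,,
\end{equation}
which proves the first inequality.

For $L<0$, $J_*$ is the maximum of $J_\oplus$. Applying Eq.~(\ref{eq:order}) to all allowed positions of the Earth shows that $J_\odot\ge J_*$ for $r\le3r_c$. The right side of Eq.~(\ref{eq:diff}) is therefore at least $(1-\rho)J_*\bar g^2s_\odot\,\Theta(3r_c-r)$. By the maximum principle $d$ is at least the Yukawa potential of this source, which is radially non-increasing. Equation~(\ref{eq:identity}) gives $d({\bf x}_0)\ge(1-\rho)J_*X$, and $J_\odot({\bf x}_0)=J_*+d({\bf x}_0)$ proves the second inequality.

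The form of the first inequality cannot be improved. For a quadratic potential of short range one has $J\propto1/(1+\bar g^2S/M^2)$, and it becomes an equality when $X$ and $\rho$ are evaluated at the actual densities.

The masses enter the survival probability through the splitting $\Delta_\odot=m_2^2-m_1^2$ at the production point. For adiabatic propagation~\cite{MSW} the daytime probability is
\begin{equation}
P_{ee}=\sin^4\theta_{13}+\frac{\cos^4\theta_{13}}{2}\left[1+\frac{\cos2\theta_{12}\,(\Delta_\odot\cos2\theta_{12}-a)}{\sqrt{(\Delta_\odot\cos2\theta_{12}-a)^2+\Delta_\odot^2\sin^22\theta_{12}}}\right],
\label{eq:P}
\end{equation}
with $a=2EV\cos^2\theta_{13}$ and $V=\sqrt2G_Fn_e$. Adiabaticity requires $V\ell\gg1$ where the conversion takes place, $\ell$ being the scale length of $n_e/(m_2^2-m_1^2)$. For $\ell=0.05R_\odot$ one has $V\ell\simeq13\,\hat n$. In the CGP realization with the source (\ref{eq:Se}), and near the limits derived below, the conversion occurs at $\hat n\gtrsim5$, so the condition is met.

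\section{Constraints From Solar and Reactor Data}
\label{sec:analysis}

For the terrestrial parameters we use the first JUNO results~\cite{JUNO}, $\Delta_\oplus=(7.50\pm0.12)\times10^{-5}$~eV$^2$ and $\sin^2\theta_{12}=0.309\pm0.009$, together with $\sin^2\theta_{13}=0.022$. We define $x_{\rm deg}=\Delta_\oplus/m_1^2$ with the terrestrial value of $m_1$.

The usual solar determination of $\Delta m^2_{21}$ includes the day--night effect, which here depends on $\Delta_\oplus$. We use instead two measurements which probe the core. SNO~\cite{SNO} finds a daytime probability $0.317\pm0.016\pm0.009$ at 10~MeV, and Borexino~\cite{Borexino} finds $0.53\pm0.05$ for the $^7$Be line. At the typical production densities, $\hat n=90$ and 80, we have $a=1.34\times10^{-4}$ and $1.03\times10^{-5}$~eV$^2$.

At two standard deviations SNO requires $P_{ee}\le0.355$, which by Eq.~(\ref{eq:P}) means $\Delta_\odot\le1.09\times10^{-4}$~eV$^2$. Borexino requires $P_{ee}\ge0.43$, or $\Delta_\odot\ge1.6\times10^{-5}$~eV$^2$. This also removes negative splittings, for which $P_{ee}\le0.41$. Rounding outwards,
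\begin{equation}
0.2\le R\equiv\Delta_\odot/\Delta_\oplus\le1.5\,.
\label{eq:window}
\end{equation}
As a reference, Eq.~(\ref{eq:log}) with $A=A_\nu$ satisfies this condition for $x_{\rm deg}\gtrsim0.04$.\footnote{CGP quote $x_{\rm deg}>0.02$ from solar data and $x_{\rm deg}>1$ after adding KamLAND. At $x_{\rm deg}=1$, Eq.~(\ref{eq:log}) changes the splitting by less than 1\% for any $A\le1$~eV$^{-1}$, so we cannot recover the second figure. We therefore compare results obtained from the same inputs.}

We begin with the CGP realization in case (i), for $L>0$. Writing Eq.~(\ref{eq:log}) in the core and in the crust and eliminating $m_{0i}$ gives exactly
\begin{equation}
A_\odot\Delta_\odot=A_\oplus\Delta_\oplus+\frac{m_{2\oplus}-m_{2\odot}}{w_2}-\frac{m_{1\oplus}-m_{1\odot}}{w_1}\,.
\end{equation}
Both fractions lie between 0 and $m_{2\oplus}/w_2$, and Eq.~(\ref{eq:log}) implies $m_{2\oplus}^2\le m_{02}/(w_2A_\oplus)$. The KATRIN limit $m_\beta<0.45$~eV~\cite{KATRIN}, obtained in a dilute gas, gives $m_{02}<0.82$~eV. With $\hat n=1.3$ in the crust and 80 in the core we obtain
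\begin{equation}
|R|\le0.017+0.012\,L^{-3/2}\,.
\label{eq:excl}
\end{equation}
This contradicts Eq.~(\ref{eq:window}) for all $L\ge0.2$, whatever the mass scale and the ordering. For $L\ge1$ it gives $P_{ee}\simeq0.30$ for $^7$Be neutrinos, $4.6\sigma$ below the measurement.

For $L<0$, Eq.~(\ref{eq:log}) has a solution in the core only if $m_{02}\le1/(4w_2|A_\odot|)=6\times10^{-6}\,|L|^{-1}$~eV. The branch connected to the vacuum has $m_{2\oplus}\le2m_{02}$, far too small to account for $\Delta_\oplus$. The realization is thus excluded for $|L|\ge0.2$ with either sign.

Next we take the same realization in case (ii), with a common sterile mass $m_{s0}$. Terrestrial and vacuum masses now coincide. Equation~(\ref{eq:seesaw}) gives $R=(1+\xi_2)^2-D/x_{\rm deg}$, with $D=(1+\xi_1)^2-(1+\xi_2)^2$. Hence
\begin{equation}
\frac{D}{(1+\xi_2)^2-0.2}\le x_{\rm deg}\le\frac{D}{(1+\xi_2)^2-1.5}\,,
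\label{eq:xdeg}
\end{equation}
where the upper bound applies when its denominator is positive, that is, for $m_{s0}>1.24$~eV. We find $x_{\rm deg}\ge0.48$ for $m_{s0}=1$~eV, $1.1\le x_{\rm deg}\le2.9$ for 3~eV, and $2.2\le x_{\rm deg}\le2.8$ for 10~eV. A different choice of $A_\nu$ only rescales $m_{s0}$. The lower bound grows with $m_{s0}$, so the inverted ordering, for which $x_{\rm deg}\le0.032$, is excluded for $m_{s0}\ge1$~eV. The upper bound has no analogue in Ref.~\cite{CGP}. It excludes the fully hierarchical spectrum, which was the best fit there.

We now return to case (i) with a general potential and range. For the patterns of couplings in Table~\ref{tab:bounds}, $R$ is a function of $t$, and Eq.~(\ref{eq:window}) confines $t$ to an interval $[t_-,t_+]$. For $t_->\rho$, Eq.~(\ref{eq:main}) then gives
\begin{equation}
X\le\max\left\{\frac{1-t_-}{t_--\rho}\,,\;\frac{t_+-1}{1-\rho}\right\}
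\end{equation}
for either sign of $L$. For equal couplings all masses shift by the same amount, and $R$ involves $\kappa=2\sum_iw_im_i/(m_1+m_2)$, which is at least 0.97 for the spectra considered.

\begin{table}[ht]
\begin{tabular}{llcccc}
\hline\hline
Couplings & Spectrum & $R$ & $X$ & $\;g/(M+k_c)$ [eV$^{-1}$]\; & $g$ for $M\ll k_c$\\
\hline
$\nu_1$ only & heavy & $1+(1-t^2)/x_{\rm deg}$ & 0.014 & $4.7\times10^2$ & $1.4\times10^{-12}$\\
$\nu_2$ only & heavy & $t^2-(1-t^2)/x_{\rm deg}$ & 0.014 & $7.0\times10^2$ & $2.0\times10^{-12}$\\
$\nu_2$ only & any & $t^2-(1-t^2)/x_{\rm deg}$ & 1.64 & $7.6\times10^3$ & $2.2\times10^{-11}$\\
$g_i\propto m_i$ & any & $t^2$ & 1.64 & $4.2\times10^3$ & $1.2\times10^{-11}$\\
equal $g_i$ & heavy & $1-\kappa(1-t)$ & 13 & $1.2\times10^4$ & $3.4\times10^{-11}$\\
\hline\hline
\end{tabular}
\caption{Upper limits in case (i). The last two columns are for $|L|=1$ and scale as $|L|^{-1/2}$. ``Heavy'' means $m_1\ge0.049$~eV, which includes every inverted spectrum. In the first three rows $g$ is the non-zero coupling, and in the last two it is $\bar g$.}
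\label{tab:bounds}
\end{table}

The first two rows sharpen as the mass grows, since for heavy spectra both give $X\le0.45\,x_{\rm deg}$. The connection with the absolute mass scale thus takes the potential independent form
\begin{equation}
\frac{g_1m_1}{M+k_c}\le\frac{23}{\sqrt{|L|}}\quad(\nu_1~{\rm only})\,,\qquad
\frac{g_2m_2}{M+k_c}\le\frac{35}{\sqrt{|L|}}\quad(\nu_2~{\rm only})\,.
\label{eq:gm}
\end{equation}
According to Ref.~\cite{SX}, fragmentation of the relic background into clusters needs $(gm/M)^2>700$. For heavy spectra and $M\gg k_c$, Eq.~(\ref{eq:gm}) rules this out for a scalar coupled to $\nu_1$ if $|L|\ge1$, and for one coupled to $\nu_2$ if $|L|\ge1.8$.

The last row is the model of Ref.~\cite{ES}. Our limit on $g/M$ is one to two orders of magnitude below the values at which oscillations were estimated there to become relevant. For $M\lesssim k_c$ all the limits on $g$ are more than three orders of magnitude below $10^{-7}$. They do not depend on the history of the relic background. If a standard history and a quadratic potential are assumed, cosmological arguments become stronger than ours for $M$ well below $k_c$~\cite{ES,KLR}.

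The main model dependence is in $L$. We have computed its one loop logarithm, but not the finite and threshold terms, which can be large in specific completions~\cite{Xu}. Nor have we computed the two loop shift of the nucleon mass, which may be comparable because $m_N\gg m_e$. For the patterns in Table~\ref{tab:bounds} it acts approximately as a change of $L$, with a somewhat larger $\rho$. This is why we allowed both signs. A cancellation among these terms would weaken the limits as $|L|^{-1/2}$, and it would have to reach $|L|\sim4\times10^{-6}$ for the active neutrinos to become the leading source.

Some cases are not covered. These are sterile partners with masses between about 0.1~MeV and $M_W$, couplings to $\nu_3$ alone, couplings which change the active mixing angles, and, outside the CGP realization, separate accelerons whose effects on $m_1^2$ and $m_2^2$ cancel. Equation~(\ref{eq:xdeg}) shares with Ref.~\cite{CGP} the assumption of a fixed relic density. Finally, Eq.~(\ref{eq:main}) holds for any coupling, but Eq.~(\ref{eq:P}) assumes adiabaticity. For couplings far above our limits we have not shown that a non-adiabatic transition could never imitate the data.

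In summary, the acceleron in the Sun is driven mainly by electrons or, in the light seesaw, by sterile neutrinos. In the first case, for an untuned loop coefficient, solar and reactor data exclude the CGP realization at every mass scale and bound the neutrino coupling for a general potential and any range. In the second they restrict the degree of degeneracy from below and, for sterile masses above about 1.2~eV, also from above. The weaker side of Eq.~(\ref{eq:window}) comes from the $^7$Be survival probability, so a better determination of it, or of that of $pep$ neutrinos, would directly improve the limits.

\end{document}
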